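\documentclass[a4paper,10pt,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
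\numberwithin{equation}{section}

\title{A short proof of exponential loss of memory for the\\
2-dimensional Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Tsatsoulis and Weber on the renormalised
Allen--Cahn equation in two dimensions: if the noise has strength $\sqrt{\eps}$, then
outside an event of probability $\ee^{-a_0/\eps}$, profiles started near the same
minimiser approach each other for all times at any prescribed exponential rate
less than $2$.

We compare all profiles with a stationary solution. One application of Gronwall's
lemma reduces the theorem to a bound on the time averages of this solution, and the
maximal ergodic inequality reduces that bound to a Laplace estimate for the
$\Phi^4_2$ measure. Excursions away from the minimisers never have to be analysed.
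The argument also removes the restriction on the size of the torus.
\end{abstract}

\tableofcontents

\section{Introduction}

The Allen--Cahn equation $(\partial_t-\Delta)X=-X^3+X$ is the gradient flow of
\begin{equation*}
 V(X)=\int\Big(\frac12|\nabla X|^2+\frac14(X^2-1)^2\Big).
\end{equation*}
The minimisers of $V$ are the constants $\pm1$, and small perturbations of either one
decay like $\ee^{-2t}$. If a weak space-time white noise $\xi$ is added, a solution
no longer stays near one minimiser, but crosses between the two infinitely often.
Nevertheless, two solutions which start in the same well and feel the same noise
typically keep approaching each other at almost the deterministic rate. In one space
dimension this ``exponential loss of memory'' is due to Martinelli, Olivieri and
Scoppola \cite{MS88,MOS89}.

On the torus $\TT^2=\RR^2/L\ZZ^2$ the noisy equation requires renormalisation and
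formally reads
\begin{equation}\label{eq:AC}
 (\partial_t-\Delta)X=-X^3+(1+3\eps\infty)X+\sqrt{2\eps}\,\xi .
\end{equation}
Tsatsoulis and Weber \cite[Theorem 3.1]{TW20} proved loss of memory for \eqref{eq:AC}
when $L<2\pi$, and deduced an Eyring--Kramers law from it. Their proof follows a
solution through all of its excursions from the minimisers. The growth of differences
during an excursion is controlled by a priori bounds that are uniform in the initial
condition. The length of an excursion is controlled by the large deviation principle
of \cite{HW15}, together with paths built from the deterministic flow. Gains and losses
are then added up by comparison with a Cram\'er--Lundberg random walk.

In this article we prove the same theorem, for every $L>0$, without any of these steps.
The proof consists of three observations. First, the difference of two profiles
satisfies an equation in which the noise enters only through a reference solution
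$\Phi$ and its Wick square. Gronwall's lemma gives contraction as soon as
$(\Phi,\wick{\Phi^2})$ is close to $(\pm1,1)$ \emph{on average} over every interval
$[0,t]$. Second, we are free to take $\Phi$ stationary. The maximal ergodic inequality
then controls all these averages at once by a single integral against the invariant
measure. Third, this measure is the explicit $\Phi^4_2$ measure, and the integral is
exponentially small by Nelson's argument. Since $\Phi$ starts near each minimiser with
probability about $\frac12$, independently of the noise, the conclusion applies to
deterministic initial conditions.

Several of these ideas have precedents. Concentration of the Gibbs measure was used to
obtain a negative Lyapunov exponent at small noise by Flandoli, Gess and Scheutzow
\cite{FGS17} for SDEs, and by Gess and Tsatsoulis \cite{GT22} for SPDEs in one
dimension. The independence of a stationary state from the future noise is exploited in
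\cite{FGS17} as well. Gess, Seong and Tsatsoulis \cite{GST24} proved exponential
concentration of the $\Phi^4_2$ measure near $\pm1$ by a variational method, and proposed
to use their results for synchronisation by noise (which is known from order
preservation \cite{GT20}). The linearisation of the $\Phi^4_2$ equation along its stationary
solution is studied by Blessing, Perkowski and Zhu \cite{BPZ26}. A negative exponent
leads, through stable manifold theory \cite{Ru82}, to contraction on a neighbourhood of
random size and with a random constant. What is added here is the use of the maximal
inequality, a classical tool, to make both deterministic outside an event of probability
$\ee^{-a_0/\eps}$. We prove the concentration estimate that we need in full. Its proof
adapts \cite{Ne73} and, like \cite{BGW17}, treats the spatial mean separately.

\subsection{Outline}

Section \ref{s:prel} lists the standard results that we quote. None of them concerns
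the limit $\eps\to0$. Section \ref{s:method} states the theorem and the two propositions
on which it rests, and Section \ref{s:proof} deduces the theorem from them. The
propositions are proved in Sections \ref{s:path} and \ref{s:gibbs}. The Appendix recalls
the derivation of two textbook bounds on Wick powers.

\subsection{Notation}

The size $L>0$ is fixed. Spatial integrals are over $\TT^2$, and $\bar f=L^{-2}\int f$.
The space $\CC^s$ is the closure of the smooth functions in the Besov space
$\mathcal{B}^s_{\infty,\infty}(\TT^2)$, and $\|\cdot\|_s$ is its norm. We let $E_N$ be the
space of real trigonometric polynomials with frequencies $k\in\ZZ^2$, $|k|\leq N$, and
$\Pi_N$ the Fourier projection onto $E_N$. The Hermite polynomials are defined by
$\ee^{tx-\sigma t^2/2}=\sum_n \HH_n(x,\sigma)t^n/n!$. Constants $C,c>0$ may vary between
occurrences, but never depend on $\eps\in(0,1)$, on $N$ or on the realisation of the noise.

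\section{Preliminaries}\label{s:prel}

As in \cite{TW20} we fix $\al_0\in(0,\frac13)$ and $\bt,\gamma>0$ with
\begin{equation*}
 \frac{\al_0+\bt}{2}<\gamma<\frac13 .
\end{equation*}
We also fix auxiliary exponents $0<\al<\al_0\wedge\bt$ and $p>(1-3\gamma)^{-1}$, and set
$w(t)=(t\wedge1)^\gamma$. The space $\CC^\bt$ is an algebra,
$\CC^\bt\subset\CC^{-\al}\subset\CC^{-\al_0}$ continuously, and
\begin{equation}\label{eq:besov}
 \|fg\|_{-\al}\leq C\|f\|_{-\al}\|g\|_\bt,\qquad
 \|\ee^{t\Delta}f\|_\bt\leq C w(t)^{-1}\|f\|_{-\al_0};
\end{equation}
see \cite{BCD11,MW17}. We write $B(x;\delta)$ for the closed ball in $\CC^{-\al_0}$.

\paragraph{The flow.} Equation \eqref{eq:AC} is understood in the sense of Da Prato and
Debussche \cite{DPD03}, with the renormalisation constant of \cite{TW20},
\begin{equation*}
 \Re_N=\frac{1}{L^2}\sum_{|k|\leq N}\frac{1}{1+(2\pi|k|/L)^2}\leq C(1+\log N).
\end{equation*}
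For $\phi\in E_N$ put $\wick{\phi^n}=\HH_n(\phi,\eps\Re_N)$. Let $Z$ solve
$(\partial_t-\Delta+1)Z=\sqrt{2\eps}\,\xi$ with $Z(0)=0$, and let $Z^{(n)}$ be the limit in
probability of $\wick{(\Pi_NZ)^n}$. These processes are continuous in $\CC^{-\al}$ for $t>0$,
and as $t\to0$ their norms grow more slowly than any negative power of $t$. By definition
$X(\cdot;x)=Z+v(\cdot;x)$, where $v$ is the mild solution of
\begin{equation}\label{eq:v}
 (\partial_t-\Delta)v=-\big(v^3+3v^2Z+3vZ^{(2)}+Z^{(3)}\big)+v+2Z,\qquad v(0)=x .
\end{equation}
Almost surely, for every $x\in\CC^{-\al_0}$ there is a unique solution
$v\in C((0,\infty);\CC^\bt)$ with $w(t)\|v(t)\|_\bt$ bounded near $t=0$, and $X$ is a Markov
process; see \cite{MW17} and \cite[Theorems 3.3, 3.9 and 4.2]{TW18}. The same holds with a
slightly smaller $\gamma$, so that
\begin{equation}\label{eq:small_time}
 w(t)\|v(t;x)\|_\bt\to0\quad\text{as }t\to0 .
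\end{equation}

\paragraph{The invariant measure.} Fix $\eps$ and let $\phi$ be Gaussian with covariance
$\eps(1-\Delta)^{-1}$. Then $(\Pi_N\phi,\wick{(\Pi_N\phi)^2})$ converges in probability in
$\CC^{-\al}\times\CC^{-\al}$ to a limit $(\phi,\wick{\phi^2})$, and the densities
\begin{equation*}
 \exp\Big\{-\frac1\eps\int\Big(\frac14\wick{(\Pi_N\phi)^4}-\wick{(\Pi_N\phi)^2}\Big)\Big\}
\end{equation*}
converge in $L^1$ to a positive limit \cite{Ne73,Si74,DPD03}. After normalisation this limit
defines the $\Phi^4_2$ measure $\mu_\eps$. It is symmetric under $\phi\mapsto-\phi$, and it is
invariant for $X$; see \cite{DPD03} and \cite[Theorem 1.1]{RZZ17}. Writing out the Gaussian
density on $E_N$, we see that the law of $(\phi,\wick{\phi^2})$ under $\mu_\eps$ is the weak
limit in $\CC^{-\al}\times\CC^{-\al}$ of its laws under the probability measures
\begin{equation}\label{eq:muN}
 \mu_{\eps,N}(\mathrm{d}\phi)\propto\exp\Big\{-\frac1\eps\int\Big(\frac12|\nabla\phi|^2
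 +\frac14\big(\wick{\phi^4}-2\,\wick{\phi^2}+1\big)\Big)\Big\}\dd\phi,\qquad\phi\in E_N .
\end{equation}

\paragraph{Two classical inequalities.} If $F$ is a polynomial of degree at most $n$ in jointly
Gaussian variables, then hypercontractivity \cite[Chapter 5]{Ja97} gives
\begin{equation}\label{eq:hyper}
 \|F\|_{L^q(\PP)}\leq q^{n/2}\|F\|_{L^2(\PP)},\qquad q\geq2 .
\end{equation}
If $(g_k)_{k\geq0}$ is a stationary sequence of non-negative random variables, not necessarily
ergodic, then the maximal ergodic inequality of Wiener, Yosida and Kakutani
\cite[Section 1.2]{Kr85} states that
\begin{equation}\label{eq:max}
 \PP\Big(\sup_{n\geq1}\frac1n\sum_{k=0}^{n-1}g_k>\lambda\Big)\leq\frac{\EE g_0}{\lambda},
 \qquad\lambda>0 .
\end{equation}

\section{Main result and methodology}\label{s:method}

We prove the following statement.

\begin{theorem}\label{thm:main}
Let $L>0$ and $\kappa>0$. There are $\delta_0,a_0,C>0$ and $\eps_0\in(0,1)$ such that for
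$\eps\leq\eps_0$ the following holds with probability at least $1-\ee^{-a_0/\eps}$. For both
$x_*\in\{-1,1\}$, all $x,y\in B(x_*;\delta_0)$ and all $t>0$,
\begin{equation}\label{eq:main}
 w(t)\,\|X(t;y)-X(t;x)\|_\bt\leq C\ee^{-(2-\kappa)t}\|y-x\|_{-\al_0}.
\end{equation}
\end{theorem}

\begin{proof} See Section \ref{s:proof}. \end{proof}

\begin{remark}
For $t\geq1$ we have $w(t)=1$, and Theorem \ref{thm:main} becomes \cite[Corollary 3.2]{TW20}.
If $\|x-x_*\|_{-\al_0}\leq\delta_0/2$ and $\|y-x\|_{-\al_0}\leq\delta_0/2$, then
$x,y\in B(x_*;\delta_0)$. Thus Theorem \ref{thm:main} also contains \cite[Theorem 3.1]{TW20},
with radius $\delta_0/2$, and it does so without the assumption $L<2\pi$.
\end{remark}

The proof keeps track of a single quantity, which measures the distance of a field and its
Wick square from the minimisers.

\begin{definition}
For $\phi,W\in\CC^{-\al}$ let
\begin{equation*}
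 R(\phi,W)=\min_{x_*\in\{-1,1\}}\|\phi-x_*\|_{-\al}+\|W-1\|_{-\al}.
\end{equation*}
For $z\in\CC^{-\al_0}$ and $t>0$ let
\begin{equation*}
 W(t;z)=v(t;z)^2+2v(t;z)Z(t)+Z^{(2)}(t),\qquad R_z(t)=R\big(X(t;z),W(t;z)\big).
\end{equation*}
\end{definition}

The first proposition is deterministic. It allows $R_z$ to be large from time to time, provided
that its running averages are small.

\begin{proposition}\label{prop:path}
For every $\kappa\in(0,1]$ there are $\delta,\delta_0,C>0$ with the following property. If
$z\in\CC^{-\al_0}$ and the realisation of the noise are such that
\begin{equation}\label{eq:average}
 \int_0^tR_z(s)^p\dd s\leq2\delta^p(1+t)\quad\text{for all }t>0,
\end{equation}
then \eqref{eq:main} holds for all $x,y\in B(z;2\delta_0)$ and all $t>0$.
\end{proposition}

\begin{proof} See Section \ref{s:path}. \end{proof}

The second proposition does not involve the dynamics. Under $\mu_\eps$ and $\mu_{\eps,N}$ we
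abbreviate $R=R(\phi,\wick{\phi^2})$.

\begin{proposition}\label{prop:gibbs}
For every $\delta>0$ there is $a>0$ such that for all sufficiently small $\eps$
\begin{equation*}
 \int R^p\,\one_{\{R>\delta\}}\dd\mu_\eps\leq\ee^{-a/\eps}.
\end{equation*}
\end{proposition}

\begin{proof} See Section \ref{s:gibbs}. \end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first check that $W$ is the Wick square which appears in Proposition \ref{prop:gibbs}.

\begin{lemma}\label{lem:stat}
Let $z$ have law $\mu_\eps$ and be independent of $\xi$. Then $(R_z(t))_{t>0}$ is a continuous
stationary process, and $R_z(t)$ has the law of $R$ under $\mu_\eps$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:besov}. The process $\Phi=X(\cdot;z)$ is Markov and starts from
an invariant law, so it is stationary. It therefore suffices to show that
$W(t;z)=\wick{\Phi(t)^2}$ almost surely for each $t>0$, since the latter is a fixed measurable
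function of $\Phi(t)$. At time $t$ we have
\begin{equation*}
 \wick{(\Pi_N\Phi)^2}=(\Pi_Nv)^2+2\,\Pi_Nv\,\Pi_NZ+\wick{(\Pi_NZ)^2}.
\end{equation*}
The left-hand side tends to $\wick{\Phi^2}$ in probability, because $\Phi(t)$ has law $\mu_\eps$.
For $\al<s<\bt$ we have $\Pi_Nv\to v$ in the Sobolev space $H^s$ and $\Pi_NZ\to Z$ in $H^{-s}$. So the
right-hand side, tested against any smooth function, tends to $W(t;z)$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\kappa\leq1$. Take $\delta,\delta_0,C$ from Proposition \ref{prop:path} and then $a$
from Proposition \ref{prop:gibbs}. For $z\in\CC^{-\al_0}$ let $\Omega_z$ be the event
\eqref{eq:average}.

For the moment let $z$ be random, as in Lemma \ref{lem:stat}. The sequence
\begin{equation*}
 g_k=\int_k^{k+1}R_z(s)^p\,\one_{\{R_z(s)>\delta\}}\dd s,\qquad k\geq0,
\end{equation*}
is stationary, and $\EE g_0\leq\ee^{-a/\eps}$ for small $\eps$. If $\sum_{k<n}g_k\leq\delta^pn$ for
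all $n\geq1$, then $\int_0^tR_z^p\leq\delta^pt+\delta^p\lceil t\rceil$ for all $t$, which implies
\eqref{eq:average}. The maximal inequality \eqref{eq:max} and the independence of $z$ and $\xi$
therefore give
\begin{equation}\label{eq:mean}
 \int\PP(\Omega_z^c)\,\mu_\eps(\mathrm{d}z)\leq\delta^{-p}\ee^{-a/\eps}.
\end{equation}

The balls $B_\pm=B(\pm1;\delta_0)$ have the same $\mu_\eps$-measure by symmetry. Outside their
union we have $R>c\delta_0$, and $\mu_\eps(R>c\delta_0)\to0$ by Proposition \ref{prop:gibbs}. Hence
$\mu_\eps(B_\pm)\geq\frac13$ for small $\eps$. By \eqref{eq:mean} there are deterministic points
$z_\pm\in B_\pm$, which may depend on $\eps$, such that
\begin{equation*}
 \PP(\Omega_{z_\pm}^c)\leq3\delta^{-p}\ee^{-a/\eps}.
\end{equation*}
Since $B_\pm\subset B(z_\pm;2\delta_0)$, Proposition \ref{prop:path} shows that the conclusion of the
theorem holds on $\Omega_{z_+}\cap\Omega_{z_-}$. For small $\eps$ this event has probability at least
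$1-\ee^{-a_0/\eps}$ with $a_0=a/2$.
\end{proof}

\section{Pathwise estimate on the difference of two profiles}\label{s:path}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Write $\Phi=X(\cdot;z)$, $W=W(\cdot;z)$ and $u_x=v(\cdot;x)-v(\cdot;z)$. Subtracting two copies of
\eqref{eq:v} gives
\begin{equation*}
 (\partial_t-\Delta)u_x=u_x-3Wu_x-3\Phi u_x^2-u_x^3 .
\end{equation*}
Hence $Y=X(\cdot;y)-X(\cdot;x)=u_y-u_x$ is a mild solution of
\begin{equation}\label{eq:Y}
 (\partial_t-\Delta+2)Y=-QY,\qquad Q=3(W-1)+3\Phi(u_x+u_y)+u_x^2+u_xu_y+u_y^2,
\end{equation}
with $Y(0)=y-x$. We assume \eqref{eq:average} for some $\delta\in(0,1]$ which is chosen below. The
constants in Step 1 may depend on $\kappa$, but not on $\delta$ or $T$.

\smallskip
\noindent\underline{Step 1 (Contraction while the profiles stay near $\Phi$)}:
Suppose that
\begin{equation}\label{eq:near}
 w(s)\|u_x(s)\|_\bt\leq\delta\quad\text{and}\quad w(s)\|u_y(s)\|_\bt\leq\delta
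 \qquad\text{for }0<s\leq T.
\end{equation}
Since $\|\Phi\|_{-\al}\leq C+R_z$ and $w\leq1$, the product estimate gives
$\|Q\|_{-\al}\leq C(R_z+\delta)w^{-2}$ on $(0,T]$. The function
$f(t)=w(t)\ee^{(2-\kappa/2)t}\|Y(t)\|_\bt$ is bounded on $(0,T]$. By \eqref{eq:besov} and Duhamel's
formula for \eqref{eq:Y}, it satisfies
\begin{equation*}
 f(t)\leq C\|y-x\|_{-\al_0}+C\int_0^tK(t,s)\big(R_z(s)+\delta\big)f(s)\dd s,\qquad
 K(t,s)=\frac{w(t)\,\ee^{-\kappa(t-s)/2}}{w(t-s)\,w(s)^3}.
\end{equation*}
From $w(t)\leq w(s)+w(t-s)$ we get
\begin{equation*}
 K(t,s)\leq2\ee^{-\kappa(t-s)/2}\big(w(s)^{-3}+w(t-s)^{-3}\big).
\end{equation*}
The exponent $p'$ conjugate to $p$ satisfies $3\gamma p'<1$, so $\int_0^tK(t,s)^{p'}\dd s$ is bounded
uniformly in $t$. H\"older's inequality now yields
\begin{equation*}
 f(t)^p\leq C\|y-x\|_{-\al_0}^p+C\int_0^t\big(R_z(s)^p+\delta^p\big)f(s)^p\dd s .
\end{equation*}
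By Gronwall's lemma and \eqref{eq:average},
$f(t)\leq C_1\ee^{C_1\delta^p(1+t)}\|y-x\|_{-\al_0}$ for some constant $C_1$. We fix $\delta$ so that
$C_1\delta^p\leq\kappa/2$. With $C_2=C_1\ee^{\kappa/2}$ we obtain
\begin{equation}\label{eq:upto}
 w(t)\|Y(t)\|_\bt\leq C_2\,\ee^{-(2-\kappa)t}\|y-x\|_{-\al_0}\qquad\text{for }0<t\leq T.
\end{equation}

\noindent\underline{Step 2 (The profiles stay near $\Phi$)}:
Let $\delta_0=\delta/(4C_2)$ and $x\in B(z;2\delta_0)$. The function $w(t)\|u_x(t)\|_\bt$ is continuous,
and it tends to $0$ as $t\to0$ by \eqref{eq:small_time}. Suppose that it reaches $\delta$, for the first
time at $T$. As $u_z=0$, Step 1 applies to the pair $(z,x)$ and gives
\begin{equation*}
 \delta=w(T)\|u_x(T)\|_\bt\leq2C_2\delta_0=\delta/2,
\end{equation*}
a contradiction. So \eqref{eq:near}, and with it \eqref{eq:upto}, holds for every $T$ and all
$x,y\in B(z;2\delta_0)$.
\end{proof}

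\section{Estimates on the invariant measure}\label{s:gibbs}

The function $R^p\one_{\{R>\delta\}}$ is non-negative and lower semicontinuous on
$\CC^{-\al}\times\CC^{-\al}$. It is therefore enough to prove Proposition \ref{prop:gibbs} for the
measures $\mu_{\eps,N}$ of \eqref{eq:muN}, uniformly in $N$.

Let $\psi$ be the Gaussian free field with covariance $(-\Delta)^{-1}$ and $\bar\psi=0$, and let $m$ be
an independent standard normal variable. Put
\begin{equation*}
 \psi_N=\Pi_N\psi,\qquad\Psi^{(n)}_N=\HH_n(\psi_N,\Re_N),\qquad\phi_N=m+\sqrt\eps\,\psi_N .
\end{equation*}
We use the usual bounds on Wick powers, recalled in Appendix \ref{app:wick}: for $1\leq n\leq4$,
$N\geq M\geq1$ and $q\geq2$,
\begin{equation}\label{eq:wick}
 \Big\|\int\big(\Psi_N^{(n)}-\Psi_M^{(n)}\big)\Big\|_{L^2(\PP)}\leq CM^{-1/2},\qquad
 \Big\|\,\|\Psi^{(n)}_N\|_{-\al}\Big\|_{L^q(\PP)}\leq Cq^{n/2}.
\end{equation}
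The law of $\phi_N$ on $E_N$ has density proportional to
$\exp\{-\frac12\bar\phi^2-\frac1{2\eps}\int|\nabla\phi|^2\}$. Hence $\mu_{\eps,N}$ is the law of $\phi_N$
under $D_N\dd\PP/\EE D_N$, where
\begin{equation*}
 D_N=\exp\Big\{\frac{m^2}{2}-\frac{U_N}{\eps}\Big\},\qquad
 U_N=\frac14\int\big(\wick{\phi_N^4}-2\,\wick{\phi_N^2}+1\big).
\end{equation*}
We write $U_N$ in two ways, first by completing the square and then by expanding around $m$ and using
$\int\psi_N=0$. With $r=\eps\Re_N$,
\begin{align}
 4U_N&=\int\Big((\phi_N^2-1-3r)^2-4r-6r^2\Big)\label{eq:square}\\
 &=\int\Big((m^2-1)^2+(6m^2-2)\eps\Psi_N^{(2)}+4m\eps^{3/2}\Psi_N^{(3)}+\eps^2\Psi_N^{(4)}\Big).
 \label{eq:expand}
\end{align}
Finally, let $s_N$ be the spatial mean of $\wick{\phi_N^2}-1$, that is,
\begin{equation}\label{eq:s}
 s_N=\overline{\phi_N^2}-r-1=m^2-1+\eps\overline{\Psi_N^{(2)}}.
\end{equation}

The next lemma says that the density penalises $s_N$ at the exponential scale $1/\eps$, and that
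what remains of it is negligible at this scale.

\begin{lemma}\label{lem:nelson}
Define $F_N$ by $D_N=\exp\{F_N-L^2s_N^2/(16\eps)\}$. Then
\begin{equation*}
 \EE D_N\geq c\sqrt\eps,\qquad\EE\,\ee^{2F_N}\leq C\ee^{C\log^2(1/\eps)}.
\end{equation*}
\end{lemma}

\begin{proof}
The event $|m-1|\leq\sqrt\eps$ has probability at least $c\sqrt\eps$. On it
$\EE[U_N\,|\,m]\leq C\eps$ by \eqref{eq:expand} and \eqref{eq:wick}, so $\EE[D_N\,|\,m]\geq\ee^{-C}$ by
Jensen's inequality. This proves the first bound.

For the second, Jensen's inequality in \eqref{eq:square} and $(s_N-2r)^2\geq\frac12s_N^2-4r^2$ give
\begin{equation*}
 \frac{U_N}{\eps}\geq\frac{L^2s_N^2}{8\eps}-C(1+\Re_N)^2 .
\end{equation*}
Moreover $m^2\leq\overline{\phi_N^2}=s_N+r+1$, so that
$\frac12m^2\leq L^2s_N^2/(16\eps)+C(1+\Re_N)$. Together these give the deterministic bound
\begin{equation*}
 F_N=\frac{m^2}{2}-\frac{U_N}{\eps}+\frac{L^2s_N^2}{16\eps}\leq C_0(1+\log_2N)^2 .
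\end{equation*}
On the other hand, $F_N$ is a polynomial of degree at most $4$ in Gaussian variables. By
\eqref{eq:expand}, \eqref{eq:s}, \eqref{eq:wick} and \eqref{eq:hyper},
\begin{equation*}
 \|F_N-F_M\|_{L^q(\PP)}\leq Cq^2\eps^{-1}M^{-1/2},\qquad N\geq M,\quad q\geq2 .
\end{equation*}
Let $\lambda_j=C_0(1+j)^2+1$. If $2^j\leq N$, then Markov's inequality with $q=c\eps^{1/2}2^{j/4}$ shows that
\begin{equation*}
 \PP(F_N>\lambda_j)\leq\PP\big(|F_N-F_{2^j}|>1\big)\leq C\exp\{-c\eps^{1/2}2^{j/4}\},
\end{equation*}
the bound being trivial when $q<2$. If $2^j>N$, then $\PP(F_N>\lambda_j)=0$. For
$j\geq j_0=\lceil4\log_2(1/\eps)\rceil$ we have $\eps^{1/2}2^{j/4}\geq2^{j/8}$, and therefore
\begin{equation*}
 \EE\,\ee^{2F_N}\leq\ee^{2\lambda_{j_0}}+C\sum_{j\geq j_0}\exp\{2\lambda_{j+1}-c2^{j/8}\}
 \leq C\ee^{C\log^2(1/\eps)}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gibbs}]
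Let $R_N=R(\phi_N,\wick{\phi_N^2})$ and
\begin{equation*}
 \theta_N=\max\big\{|s_N|,\ \eps^{1/2}\|\Psi_N^{(1)}\|_{-\al},\ \eps\|\Psi_N^{(2)}\|_{-\al}\big\}.
\end{equation*}
By \eqref{eq:s} we have $\min_\pm|m\mp1|\leq|m^2-1|\leq C\theta_N$. Since
$\wick{\phi_N^2}-1=m^2-1+2m\eps^{1/2}\Psi_N^{(1)}+\eps\Psi_N^{(2)}$, it follows that
$R_N\leq C(\theta_N+\theta_N^2)$. Thus $\EE R_N^{4p}\leq C$ by \eqref{eq:wick}, and there is $\eta>0$,
depending on $\delta$, such that $R_N>\delta$ implies $\theta_N>\eta$. H\"older's inequality with exponents
$(2,4,4)$ and Lemma \ref{lem:nelson} give
\begin{align*}
 \int R^p\,\one_{\{R>\delta\}}\dd\mu_{\eps,N}
 &\leq\frac{1}{\EE D_N}\,\EE\Big[\ee^{F_N}R_N^p\,\one_{\{\theta_N>\eta\}}\ee^{-L^2s_N^2/(16\eps)}\Big]\\
 &\leq C\eps^{-1/2}\ee^{C\log^2(1/\eps)}
 \Big(\EE\Big[\one_{\{\theta_N>\eta\}}\ee^{-L^2s_N^2/(4\eps)}\Big]\Big)^{1/4}.
\end{align*}
The last expectation is at most
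\begin{equation*}
 \ee^{-L^2\eta^2/(4\eps)}+\sum_{n=1,2}\PP\big(\eps^{n/2}\|\Psi_N^{(n)}\|_{-\al}>\eta\big).
\end{equation*}
By \eqref{eq:wick} each of these two probabilities is at most $(C(\eps q)^{n/2}/\eta)^q$. We take $q=b/\eps$,
with $b>0$ so small that this is at most $\ee^{-b/\eps}$. The expectation is then exponentially small in
$1/\eps$, uniformly in $N$, while the prefactor is $\ee^{o(1/\eps)}$. This proves the proposition.
\end{proof}

\begin{remark}
Unlike the proof in \cite{TW20}, ours relies on the explicit form of the invariant measure. In return, the only
property of the energy landscape that it uses is that $\pm1$ are non-degenerate and are the only global
minimisers. The other critical points play no role, which is why no condition on $L$ appears.
\end{remark}

\appendix

\section{Bounds on Wick powers}\label{app:wick}

The estimates \eqref{eq:wick} are classical; compare \cite[Chapter V]{Si74} and \cite[Lemma 3.2]{DPD03}. We
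include the short computation because our Wick constant is not exactly the variance of $\psi_N$.

Let $G_N$ be the covariance function of $\psi_N$ and $\sigma_N=G_N(0)$. The differences
$d_N=\Re_N-\sigma_N$ are bounded and satisfy $|d_N-d_M|\leq CM^{-2}$ for $N\geq M$. The polynomial
$\HH_n(\cdot,\Re_N)$ is a linear combination of the $\HH_k(\cdot,\sigma_N)$, $k\leq n$, with coefficients that
are polynomials in $d_N$. It thus suffices to prove \eqref{eq:wick} for $h_N=\HH_n(\psi_N,\sigma_N)$.

The Fourier coefficients of $G_N$ are $O(|k|^{-2})$. So $\|G_N-G_M\|_{L^2}\leq C/M$ by Plancherel's identity,
and $\sup_N\|G_N\|_{L^\ell}<\infty$ for every $\ell<\infty$ by the Hausdorff--Young inequality. Wick's formula
gives $\EE\,h_N(\zeta)h_M(\zeta')=n!\,G_M(\zeta-\zeta')^n$ for $M\leq N$. Therefore
\begin{equation*}
 \EE\Big(\int(h_N-h_M)\Big)^2=n!\,L^2\int(G_N^n-G_M^n)\leq C\|G_N-G_M\|_{L^2}\leq\frac CM,
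\end{equation*}
which is the first bound.

For the second, let $\varrho_j$, $j\geq-1$, be the Littlewood--Paley kernels, let $\ell=4/\al$, and let $\ell'$ be
its conjugate exponent. Then
\begin{equation*}
 \EE|\varrho_j*h_N(\zeta)|^2\leq n!\,\|\varrho_j\|_{L^1}\|\varrho_j\|_{L^{\ell'}}\|G_N^n\|_{L^\ell}
 \leq C2^{j\al/2}.
\end{equation*}
We may assume $q\geq4/\al$. Bernstein's inequality
$\|\varrho_j*h_N\|_{L^\infty}\leq C2^{2j/q}\|\varrho_j*h_N\|_{L^q}$ and \eqref{eq:hyper} then give
\begin{equation*}
 \big\|\,\|h_N\|_{-\al}\big\|_{L^q(\PP)}\leq Cq^{n/2}\sum_{j\geq-1}2^{-j\al}\,2^{2j/q}\,2^{j\al/4}\leq Cq^{n/2}.
\end{equation*}

\begin{thebibliography}{MOS89}
\small

\bibitem[BCD11]{BCD11} H.~Bahouri, J.-Y.~Chemin and R.~Danchin.
\emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem[BGW17]{BGW17} N.~Berglund, G.~Di Ges\`u and H.~Weber. An Eyring--Kramers law for the stochastic
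Allen--Cahn equation in dimension two. \emph{Electron. J. Probab.} 22 (2017), no.~41.

\bibitem[BPZ26]{BPZ26} A.~Blessing, N.~Perkowski and C.~Zhu. Renormalization destroys a finite time
bifurcation in the $\Phi^4_2$ equation. arXiv:2602.08460.

\bibitem[DPD03]{DPD03} G.~Da Prato and A.~Debussche. Strong solutions to the stochastic quantization
equations. \emph{Ann. Probab.} 31 (2003), 1900--1916.

\bibitem[FGS17]{FGS17} F.~Flandoli, B.~Gess and M.~Scheutzow. Synchronization by noise.
\emph{Probab. Theory Related Fields} 168 (2017), 511--556.

\bibitem[GST24]{GST24} B.~Gess, K.~Seong and P.~Tsatsoulis. Low temperature expansion for the Euclidean
$\Phi^4_2$-measure. arXiv:2404.14539.

\bibitem[GT20]{GT20} B.~Gess and P.~Tsatsoulis. Synchronization by noise for the stochastic quantization
equation in dimensions 2 and 3. \emph{Stoch. Dyn.} 20 (2020).

\bibitem[GT22]{GT22} B.~Gess and P.~Tsatsoulis. Lyapunov exponents and synchronisation by noise for systems
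of SPDEs. arXiv:2207.09820.

\bibitem[HW15]{HW15} M.~Hairer and H.~Weber. Large deviations for white-noise driven, nonlinear stochastic
PDEs in two and three dimensions. \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015), 55--92.

\bibitem[Ja97]{Ja97} S.~Janson. \emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.

\bibitem[Kr85]{Kr85} U.~Krengel. \emph{Ergodic theorems}. De Gruyter, 1985.

\bibitem[MOS89]{MOS89} F.~Martinelli, E.~Olivieri and E.~Scoppola. Small random perturbations of finite- and
infinite-dimensional dynamical systems: unpredictability of exit times.
\emph{J. Stat. Phys.} 55 (1989), 477--504.

\bibitem[MS88]{MS88} F.~Martinelli and E.~Scoppola. Small random perturbations of dynamical systems:
exponential loss of memory of the initial condition. \emph{Comm. Math. Phys.} 120 (1988), 25--69.

\bibitem[MW17]{MW17} J.-C.~Mourrat and H.~Weber. Global well-posedness of the dynamic $\Phi^4$ model in the
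plane. \emph{Ann. Probab.} 45 (2017), 2398--2476.

\bibitem[Ne73]{Ne73} E.~Nelson. Probability theory and Euclidean field theory. In \emph{Constructive quantum
field theory}, Lecture Notes in Physics 25. Springer, 1973.

\bibitem[Ru82]{Ru82} D.~Ruelle. Characteristic exponents and invariant manifolds in Hilbert space.
\emph{Ann. of Math.} 115 (1982), 243--290.

\bibitem[RZZ17]{RZZ17} M.~R\"ockner, R.~Zhu and X.~Zhu. Ergodicity for the stochastic quantization problems on
the 2D-torus. \emph{Comm. Math. Phys.} 352 (2017), 1061--1090.

\bibitem[Si74]{Si74} B.~Simon. \emph{The $P(\phi)_2$ Euclidean (quantum) field theory}. Princeton University
Press, 1974.

\bibitem[TW18]{TW18} P.~Tsatsoulis and H.~Weber. Spectral gap for the stochastic quantization equation on the
2-dimensional torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1204--1249.

\bibitem[TW20]{TW20} P.~Tsatsoulis and H.~Weber. Exponential loss of memory for the 2-dimensional Allen--Cahn
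equation with small noise. \emph{Probab. Theory Related Fields} 177 (2020), 257--322. Numbering refers to the
August 2018 version, arXiv:1808.04171.

\end{thebibliography}

\end{document}
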